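\documentstyle[12pt]{article}
\newcommand{\sect}[1]{\setcounter{equation}{0}\section{#1}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\eq}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\def\sk{\vskip .4cm}
\def\noi{\noindent}
\def\A{{\cal A}}
\def\H{{\cal H}}
\def\O{{\cal O}}
\def\C{{\bf C}}
\def\Rh{{\hat R}}
\def\tr{\triangleright}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Quantum Orthogonal Planes:\\
Classification of the $ISO_{q,r}(N)$ and $SO_{q,r}(N)$ Bicovariant Calculi}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the bicovariant differential calculi on multiparametric quantum orthogonal planes, $N\ge3$, with no assumption on the dimension of the calculus or on the form of its commutation relations.

For every $r\neq-1$, roots of unity included, the coirreducible $ISO_{q,r}(N)$-bicovariant calculi form a single family $\Gamma(t)$, $t\in\C^*$. The calculus $\Gamma(t)$ is finite dimensional exactly when $t=r^{2k}$ with $k\ge1$. For $r^2\ne1$ the $(N+2)$-dimensional calculus of Aschieri, Castellani and Scarfone is the unique smallest one. A nonzero finite dimensional calculus in which the dilatation has zero differential exists if and only if $r$ is a root of unity.

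When $r$ is not a root of unity, or $r=1$, we list all $ISO_{q,r}(N)$-bicovariant and all $SO_{q,r}(N)$-bicovariant calculi. We also prove a Poincar\'e lemma and discuss the real forms, in particular quantum Minkowski space.
\end{abstract}

\sect{Introduction}

A noncommutative spacetime carries many differential calculi, and a field theory written on it depends on which one is chosen. Covariance under a quantum Poincar\'e group is the natural way to restrict this choice, and one would like to know how much freedom it leaves.

For the quantum orthogonal planes, Aschieri, Castellani and Scarfone \cite{ACS}, building on \cite{AC}, constructed a calculus bicovariant under the whole inhomogeneous group $ISO_{q,r}(N)$, with $r\ne1$. It has dimension $N+2$. It is trivial on the orthogonal subgroup, but not on the dilatation $v$. By weakening left covariance to the homogeneous subgroup they also obtained calculi of dimensions $N+1$ and $N$; the last is the multiparametric form of a calculus of \cite{CSW}. They did not determine whether other calculi exist, or whether the two extra dimensions can be avoided.

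Classification results for simple quantum groups can be found in \cite{Majid,HS,BS}. The work closest to ours is that of Oeckl \cite{Oeckl}, who treated the quantum $ax+b$ group with generic parameter. He showed that its bicovariant calculi, of any dimension, correspond to a polynomial together with a finite set of integers.

We present here the following results.

i) For every $r\ne-1$ there is exactly one coirreducible $ISO_{q,r}(N)$-bicovariant calculus $\Gamma(t)$ on the plane for each $t\in\C^*$, and there are no others. It is finite dimensional if and only if $t=r^{2k}$ with $k\ge1$ (Theorem 4.1).

ii) For every $r$ with $r^2\ne1$, a nonzero calculus of this kind has dimension at least $N+2$, and only the calculus of \cite{ACS} attains the bound. The condition $dv=0$ is compatible with finite nonzero dimension precisely when $r$ is a root of unity (Theorem 4.2).

iii) If $r$ is not a root of unity, or $r=1$, we find all calculi of both covariance types, of finite or infinite dimension (Theorem 5.3). In the first case the $ISO_{q,r}(N)$-bicovariant ones are labelled by a polynomial and two finite sets of integers (Theorem 5.4).

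iv) If $r$ is not a root of unity, we compute the de Rham cohomology of every nonzero finite dimensional $ISO_{q,r}(N)$-bicovariant calculus on the plane (Theorem 6.1).

One part of the problem remains open. At roots of unity other than $1$ we determine the coirreducible calculi and the smallest calculus, but not all their extensions. The harmonic decomposition used for iii) fails there.

As in \cite{Majid,Oeckl}, we work with crossed modules. The module that governs the plane is a form of the universal generalized Verma module of $U_r(so(N+2))$. Such modules and their $b$-functions are studied in \cite{Kamita}, and singular vectors for $N=4$ in \cite{BhS}. The linear factors in Lemma 5.1 are $r$-analogues of those in the formula of Faraut and Kor\'anyi \cite{FK}. The highest weight argument of Section 4 is of a standard type, see for example \cite{ARS}.

In Section 2 we recall the quantum group and describe its calculi as submodules. Section 3 introduces the operators used to test left covariance. Section 4 treats arbitrary $r$, and Section 5 contains the complete classification. Cohomology and conjugations are discussed in Section 6. Appendix A specializes the results to $N=4$, and Appendix B lists the properties of the $R$ matrix that we use.

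\sect{The quantum group $ISO_{q,r}(N)$ and calculi on its plane}

Throughout, $N\ge3$ and $r\in\C\setminus\{0,-1\}$. We put
$$\lambda=r-r^{-1},\qquad (n)=1+r^2+\dots+r^{2n-2},\qquad a'=N+1-a .$$
Repeated indices are summed, and $\Delta a=a_1\otimes a_2$.

As in \cite{ACS}, the Hopf algebra $\A=ISO_{q,r}(N)$ is generated by elements $T^A{}_B$, with ordered indices $A=(\circ,a,\bullet)$, $a=1,\dots,N$. They satisfy the $RTT$ and orthogonality relations of $SO_{q,r}(N+2)$, together with $T^a{}_\circ=T^\bullet{}_b=T^\bullet{}_\circ=0$. We write
$$u=T^\circ{}_\circ,\quad v=T^\bullet{}_\bullet=u^{-1},\quad x^a=T^a{}_\bullet,\quad y_a=T^\circ{}_a,\quad z=T^\circ{}_\bullet .$$
The coproduct and the antipode $\kappa$ give
\eq
\Delta x^a=T^a{}_b\otimes x^b+x^a\otimes v,\qquad \kappa(x^a)=-\kappa(T^a{}_b)x^bu .
\en
We need four subalgebras: $K$, generated by the $T^a{}_b$; $\H$, generated by $K,u,v$; $B$, generated by the $x^a$; and the plane $M$, generated by $B,u,v$.

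The Hopf algebra $\A=\bigoplus\A_n$ is graded, with $x$ and $y$ of degree 1, $z$ of degree 2, and $\A_0=\H$. The projection $\pi:\A\to\H$ is a Hopf algebra map. For $s\in\C^*$ we denote by $\psi_s$ the character with $\psi_s(T^a{}_b)=\delta^a_b$, $\psi_s(v)=s$, vanishing in positive degree.
\sk
\noi{\bf Definition.} A {\sl calculus on the plane} is a right covariant first order differential calculus $(\Gamma,d)$ on $\A$ with $dT^a{}_b=0$. It is {\sl $ISO$-bicovariant} if it is also left covariant. It is {\sl $SO$-bicovariant} if it is left covariant under the coaction $(\pi\otimes id)\Delta$ of $\H$. Its {\sl dimension} is that of the space $E$ of right invariant one-forms.
\sk
These are the two kinds of covariance considered in \cite{ACS}. In the second we let $v$ coact together with $T^a{}_b$, since for general $q$ one cannot set $v=1$.
\sk
\noi{\bf Note 2.1:} The multiparametric Hopf algebra is a twist of the uniparametric one ($q_{AB}=r$) by a bicharacter of the weight lattice \cite[Note 4.3]{AC}. The coalgebra is unchanged, and the product of two elements of definite left and right weights is rescaled by a number depending only on these weights.

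Calculi of both kinds are graded by left and right weights. Rescaling their bimodule products in the same way, with $d$ unchanged, gives a bijection between the calculi for $q$ and those for $q_{AB}=r$. The exterior algebras correspond as well \cite{MO}. This bijection preserves dimensions, quotients, the subspaces $K$ and $M$, and the calculus induced on $\C[v,v^{-1}]$. We therefore take $q_{AB}=r$ in the proofs, and label a calculus by its uniparametric representative.
\sk
With this choice
\eq
T^b{}_dx^a=R^{ab}{}_{ef}x^eT^f{}_d,\qquad x^av=rvx^a,\qquad T^a{}_bv=vT^a{}_b . \label{rel}
\en
Orthogonality gives $y_b\in\H B_1\H$. Moreover $zv\in B_2$. For $r=1$ this follows from orthogonality. For $r^2\ne1$ it follows from the $RTT$ relation with upper indices $N,1$ and lower indices $\bullet,\bullet$, in which $zv$ has the nonzero coefficient $R^{N1}{}_{\circ\bullet}$. Hence $\A_n=B_n\H=\H B_n$.
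\sk
{\bf The crossed module of the plane}
\sk
We use Woronowicz's theorem \cite{Wor} in the following form, cf. \cite{MO}. Right covariant calculi on $\A$ correspond bijectively to left ideals of $\A$ contained in $\ker\eps$. The ideal is the kernel on $\ker\eps$ of the map $\eta(a)=da_1\,\kappa(a_2)$, whose image is $E$. One has $\Gamma=E\otimes\A$ and
\eq
da=\eta(a_1)a_2,\qquad ae=(a_1\tr e)a_2,\qquad a\tr\eta(b)=\eta(ab)\quad(b\in\ker\eps). \label{wor}
\en
Left covariance under $\A$, respectively $\H$, means that the ideal is stable under
$$\delta(a)=a_1\kappa(a_3)\otimes a_2,\qquad\mbox{respectively}\qquad\delta_\H=(\pi\otimes id)\delta .$$

Let $K^+=K\cap\ker\eps$. The condition $dT^a{}_b=0$ says that the ideal contains $\A K^+$, which is stable under $\delta$. We are thus led to
$$Y=\A/\A K^+=\bigoplus_{n\ge0}Y_n,\qquad Y^+=\ker\eps/\A K^+ .$$
With $\delta(y)=y_{-1}\otimes y_0$, the space $Y$ is a crossed module:
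\eq
a_1y_{-1}\otimes a_2y_0=(a_1y)_{-1}a_2\otimes(a_1y)_0 . \label{YD}
\en
Right multiplication by $v$ induces an operator $w$ on $Y$, which commutes with the action and with $\delta$. Put $\O=\C[w,w^{-1}]$. Then $Y_n=B_n\O$, and $Y_0=\O$ because the characters $\psi_s$ separate the powers of $v$. By (\ref{rel}), $v$ acts on $Y_n$ as $r^{-n}w$. Also
\eq
\delta_\H(x^{a_1}\cdots x^{a_n})=T^{a_1}{}_{b_1}\cdots T^{a_n}{}_{b_n}u^n\otimes x^{b_1}\cdots x^{b_n}. \label{dH}
\en
In particular $(\psi_s\otimes id)\delta=s^{-n}$ on $Y_n$. We have obtained:
\sk
\noi{\bf Proposition 2.1:} The $SO$-bicovariant calculi on the plane correspond to the $\A$-submodules $J\subset Y^+$ stable under $\delta_\H$, and the $ISO$-bicovariant ones to those stable under $\delta$. Every such $J$ is graded and is an $\O$-submodule, and $E=Y^+/J$.
\sk
We generate each nonzero ideal of $\O$ by a monic polynomial with nonzero constant term. Let $p_0$ be the generator of $J\cap Y_0$, with $p_0=0$ if this ideal is zero. Then $p_0(1)=0$, and $dv=0$ if and only if $p_0=w-1$.

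The next statement extends Proposition 5.1 of \cite{ACS} and justifies our terminology.
\sk
\noi{\bf Proposition 2.2:} For a calculus of either kind, $\Gamma_M=M\,dM$ is the free right module $E\otimes M$. Hence $\Gamma=\Gamma_M\otimes_M\A$.
\sk
\noi{\sl Proof:} Since $\Delta M\subset\A\otimes M$, (\ref{wor}) gives $\Gamma_M\subset EM$. Conversely, $\eta(v^p)=d(v^p)v^{-p}$ and $\eta(x^a)=dx^a\,u$ lie in $\Gamma_M$. For $e\in E$ we have
$$x^a\tr e=x^aeu-(T^a{}_c\tr e)x^cu ,$$
and $T^a{}_c$ preserves the degree. Induction on the degree gives $E\subset\Gamma_M$. Q.E.D.

\sect{Lowering operators}

The functionals $\ell^A{}_B=L^{-A}{}_B$ are defined by $\ell^A{}_B(T^C{}_D)=(R^{-1})^{AC}{}_{BD}$ and $\ell^A{}_B(ab)=\ell^A{}_C(a)\ell^C{}_B(b)$. By triangularity of $R$ they are well defined on $\A$, and they vanish for $A<B$. Put
$$\psi=\ell^\bullet{}_\bullet=\psi_{1/r},\qquad \phi_b=-\lambda^{-1}\ell^\bullet{}_b .$$
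The functionals $\ell^a{}_b$ are supported in degree 0, and $\ell^a{}_b(v)=\delta^a_b$. The $\phi_b$ are supported in degree 1 and satisfy
\eq
\phi_b(x^a)=\delta^a_b,\qquad \phi_b(gh)=\phi_c(g)\ell^c{}_b(h)+\psi(g)\phi_b(h). \label{phi}
\en
On words in the generators, $\phi_b$ takes values that are Laurent polynomials in $r^{1/2}$. It is therefore also defined at $r=1$.

We introduce the following operators on $Y_n$:
$$\partial_b=(\phi_b\otimes id)\delta,\qquad P^a{}_b=r^nT^a{}_b,\qquad Q^a{}_b=r^{-n}(\ell^a{}_b\otimes id)\delta .$$
They are $\O$-linear, and $\partial_b$ lowers the degree by one. By (\ref{rel}) and (\ref{dH}), the matrices $P$ and $Q$ are multiplicative on words in $x$, for example $P^a{}_b(fg)=P^a{}_c(f)P^c{}_b(g)$. With $\Rh^{ab}{}_{cd}=R^{ba}{}_{cd}$,
\eq
P^a{}_b(x^c)=r\Rh^{ac}{}_{eb}x^e,\qquad Q^a{}_b(x^c)=r^{-1}(\Rh^{-1})^{ac}{}_{eb}x^e . \label{PQ}
\en
\sk
\noi{\bf Lemma 3.1:} On $Y$ one has
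\eq
\partial_bx^a-x^a\partial_b=wQ^a{}_b-P^a{}_b . \label{comm}
\en
In particular, with $\xi=x^N$,
\begin{eqnarray}
&&\partial_b(x^a)=(w-1)\delta^a_b, \label{deg1}\\
&&\partial_b(x^ax^c)=G(w)^{ac}{}_{eb}\,x^e,\qquad G(w)=(1+r\Rh)(wr^{-1}\Rh^{-1}-1), \label{deg2}\\
&&\partial_b(\xi^n)=\delta^N_b\,(n)\,(r^{2-2n}w-1)\,\xi^{n-1}. \label{power}
\end{eqnarray}
\noi{\sl Proof:} Take $a=x^a$ in (\ref{YD}) and apply $\phi_b\otimes id$. By (\ref{phi}) the left side becomes
$$x^a\partial_by+v(\ell^a{}_b\otimes id)\delta(y),$$
and the right side becomes
$$(\psi\otimes id)\delta(T^a{}_by)+\partial_b(x^ay).$$
On $Y_n$ we have $v=r^{-n}w$ and $(\psi\otimes id)\delta=r^n$. This gives (\ref{comm}).

Since $\partial_b$ vanishes on $Y_0$, (\ref{deg1}) and (\ref{deg2}) follow from (\ref{comm}) and (\ref{PQ}). For (\ref{power}) use $P^N{}_b(\xi^j)=r^{2j}\delta^N_b\xi^j$ and $Q^N{}_b(\xi^j)=r^{-2j}\delta^N_b\xi^j$. Q.E.D.
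\sk
By (\ref{deg1}) the $x^a$ are a free $\O$-basis of $Y_1$. We write $V$ for their linear span.

At a root of unity the factor $(n)$ in (\ref{power}) can vanish. We remove it with Lusztig's device of divided powers.
\sk
\noi{\bf Lemma 3.2:} For every $r$ and $n\ge1$ there is a functional $\phi^{(n)}$ on $\A$ such that
\eq
(\phi^{(n)}\otimes id)\delta(\xi^n)=r^{-n(n-1)}\prod_{i=0}^{n-1}(w-r^{2i}). \label{div}
\en
\noi{\sl Proof:} Let $\Phi,\Psi,\Lambda$ be the matrices obtained by applying $\phi_N,\psi,\ell^N{}_N$ to $(T^C{}_D)$. The last two are diagonal, and $\Phi$ has nonzero entries only in the positions $(N,\bullet)$ and $(\circ,1)$. Appendix B gives
$$\Phi^2=0,\qquad\Psi\Phi=r\Phi\Psi,\qquad\Phi\Lambda=r\Lambda\Phi .$$
By (\ref{phi}), the values of $\phi_N$ on words of length $m$ are the entries of $\sum_iZ_i$, where $Z_i=\Psi^{\otimes(i-1)}\otimes\Phi\otimes\Lambda^{\otimes(m-i)}$. We have $Z_i^2=0$, and $Z_jZ_i=r^2Z_iZ_j$ for $i<j$. Hence
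$$\Big(\sum_iZ_i\Big)^n=(1)(2)\cdots(n)\sum_{i_1<\dots<i_n}Z_{i_1}\cdots Z_{i_n}.$$
Define $\phi^{(n)}$ on words by the last sum. Its values are Laurent polynomials in $r^{1/2}$.

If $r$ is not a root of unity, then $\phi^{(n)}=\phi_N^n/(1)\cdots(n)$. In that case it annihilates the defining ideal of $\A$, and (\ref{div}) follows from (\ref{power}). Both assertions are Laurent polynomial identities in $r^{1/2}$ and $w$, so they hold for every $r$. Q.E.D.

\sect{$ISO_{q,r}(N)$ bicovariant calculi for arbitrary $r$}

In this section ``submodule'' means crossed submodule. A nonzero $ISO$-bicovariant calculus is {\sl coirreducible} if it has no proper nonzero bicovariant quotient, that is, if $E$ is simple.
\sk
\noi{\bf Theorem 4.1:} Let $r\ne-1$. For each $t\in\C^*$ there is exactly one coirreducible $ISO$-bicovariant calculus $\Gamma(t)$ on the plane such that $w=t$ on its space $E(t)$ of right invariant forms. There are no other coirreducible ones. For $t\ne1$ one has $dv\ne0$ and $v\,dv=t\,dv\,v$, while $dv=0$ in $\Gamma(1)$.

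The calculus $\Gamma(t)$ is finite dimensional if and only if $t=r^{2k}$ for some integer $k\ge1$. In that case $\dim\Gamma(t)\le(N+2)^k$.
\sk
\noi{\sl Proof:} Put $Y(t)=Y/(w-t)Y$.

{\sl Existence.} Let $t\ne1$. Since $w=1$ on $Y/Y^+$, we have $Y^+/(w-t)Y^+=Y(t)$. This module is generated by its one dimensional part of degree 0. Its proper submodules are graded, so they lie in positive degree, and their sum is proper. Thus $Y(t)$ has a unique simple quotient $E(t)$. In it $\eta(v)\ne0$ and $v\tr\eta(v)=t\eta(v)$, which is the stated relation.

Let $t=1$. The module $Y(1)^+=Y^+/(w-1)Y$ is generated by its lowest part $V$, of degree 1. We claim that a submodule meeting $V$ contains $V$. For $r=1$ this is the irreducibility of the vector representation.

For $r^2\ne1$, the $x^a$ have distinct weights, so the submodule contains some $x^b$. Let $a\ne b,b'$. By (\ref{PQ}), $x^a$ is a nonzero multiple of $P^a{}_b(x^b)$ if $a<b$, and of $Q^a{}_b(x^b)$ if $a>b$. Since $N\ge3$, any two indices are joined by a chain of such steps. This proves the claim. As before, $Y(1)^+$ has a unique simple quotient $E(1)$.

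{\sl Completeness.} Let $E=Y^+/J$ be simple. Its endomorphisms form a division algebra, which embeds in $E$ by evaluation at a nonzero vector. This algebra has countable dimension, so it cannot contain $\C(w)$. Hence $w$ is a scalar $t$ on $E$ (Dixmier's form of Schur's lemma). If $t\ne1$, then $E=E(t)$.

If $t=1$, the class $e$ of $w-1$ in $E$ satisfies $x^a\tr e=(w-1)\eta(x^a)=0$, so it spans a submodule. If $e\ne0$, then $E=\C e$. In that case $x^a\in J$, and (\ref{deg1}) gives $w-1\in J$, a contradiction. So $e=0$. Then $J\supset(w-1)Y$, and $E=E(1)$.

{\sl Necessity of $t=r^{2k}$.} If $E(t)$ is finite dimensional, the class of $\xi^n$ vanishes for some $n\ge2$. For $t\ne1$ the degree 0 part of $E(t)$ is nonzero, so (\ref{div}) forces $t=r^{2i}$ with $i\ge1$.

For $t=1$, suppose that $r$ is not a root of unity. By (\ref{power}), $\partial_N^{n-1}\xi^n$ is a nonzero multiple of $\xi$, which is nonzero in $E(1)$. This is a contradiction. Hence $1=r^{2k}$ for some $k\ge1$.

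{\sl Sufficiency.} If $r=1$ then $t=1$, and $\Gamma(1)$ is the ordinary $N$-dimensional calculus along the translations.

Let $r^2\ne1$. We use the bicovariant bimodule of \cite[Theorem 4.2]{ACS}, whose construction needs only the $RTT$ relations and triangularity. Its right invariant elements form a crossed module $F$ of dimension $N+2$. It contains the bi-invariant form $\tau=\omega^\bullet$, with $da=\lambda^{-1}[\tau,a]$. The commutation relations given there read
$$T^a{}_b\tr\tau=\delta^a_b\tau,\qquad v\tr\tau=r^2\tau,\qquad x^a\tr\tau=-\lambda\,dx^a\,u\ne0 .$$
Therefore $a\mapsto a\tr\tau^{\otimes k}$ is a morphism of crossed modules $Y(r^{2k})\to F^{\otimes k}$. It is nonzero in degree 0. It is also nonzero in degree 1, because
$$x^a\tr\tau^{\otimes k}=\sum_{i=1}^kr^{2(k-i)}\,\tau^{\otimes(i-1)}\otimes(x^a\tr\tau)\otimes\tau^{\otimes(k-i)}$$
is a sum of linearly independent terms. So $E(r^{2k})$ is a subquotient of $F^{\otimes k}$, whether or not $r^{2k}=1$. Q.E.D.
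\sk
\noi{\bf Theorem 4.2:} (a) Let $r^2\ne1$. Every nonzero $ISO$-bicovariant calculus on the plane has dimension at least $N+2$. Equality holds only for $\Gamma(r^2)$, which is the calculus of \cite{ACS}.

(b) Let $r\ne-1$. A nonzero finite dimensional $ISO$-bicovariant calculus on the plane with $dv=0$ exists if and only if $r$ is a root of unity.
\sk
\noi{\sl Proof:} A nonzero finite dimensional calculus has a coirreducible quotient. If $dv=0$, this quotient is $\Gamma(1)$. So (b) follows from Theorem 4.1, and for (a) it is enough to estimate $\dim E(t)$.

The degree 0 part of $E(t)$ has dimension 1 for $t\ne1$, and is zero for $t=1$. The degree 1 part has dimension $N$: this follows from (\ref{deg1}) for $t\ne1$, and from the construction for $t=1$. By (\ref{deg2}), the degree 2 part has dimension at least the rank of $G(t)$.

For $t=r^2$, (\ref{skein}) gives $G(t)^{ac}{}_{eb}=r\lambda C^{ac}C_{eb}$, which has rank one. Hence $\dim E(r^2)\ge N+2$. Since $E(r^2)$ is a subquotient of $F$ by the morphism above, it equals $F$. Thus $\Gamma(r^2)$ is the calculus of \cite{ACS}.

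Let $t\ne r^2$. Each pair $\{a,b\}$ with $b\ne a,a'$ gives a two dimensional block of $\Rh$, with indices $ab$ and $ba$. On this block $(\Rh-r)(1+r\Rh)=0$, and $\Rh$ is not a scalar. Hence $G(t)=(tr^{-2}-1)(1+r\Rh)\ne0$ there.

There are two such pairs for $N=3$ and at least four for $N\ge4$. This gives $\dim E(t)\ge N+3$, except when $N=3$ and $t=1$. In that case $G(1)=r^{-1}\Rh^{-1}-r\Rh$. By (\ref{CR}) it multiplies the weight zero vector $C^{ab}$ by $\lambda\ne0$. So the rank is at least 3, and the same bound holds. Q.E.D.
\sk
\noi{\bf Note 4.1:} If $r^2$ has finite order $l\ge2$, there are exactly $l$ finite dimensional coirreducible calculi, namely $\Gamma(r^2),\dots,\Gamma(r^{2l})=\Gamma(1)$. In the last one $d$ vanishes on the whole homogeneous part $\H$. Thus $r\ne1$ does not by itself force a finite dimensional bicovariant calculus to differentiate the dilatation.

\sect{All calculi on the quantum orthogonal plane}

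In this section $r$ is not a root of unity, or $r=1$.

\subsection{Harmonic decomposition}

We use the following known facts.

1) The multiplication maps $B\otimes\C[v,v^{-1}]\otimes K\to\A$ and $K\otimes\C[v,v^{-1}]\otimes B\to\A$ are bijective \cite[Note 3.3]{AC}; see also \cite{Majid93}. In particular $Y=B\otimes\O$.

2) The ordered monomials in $x$ are a basis of $B$, and $B$ has no zero divisors \cite{Musson}. The element $L=C_{ab}x^ax^b$ is central in $B$ and invariant under $x^a\mapsto T^a{}_b\otimes x^b$ \cite{ACS}.

3) $K$-comodules are modules over $U_r(so(N))$. The finite dimensional ones are completely reducible as such modules, with the classical characters and tensor product rules \cite{KS}.

Let $W_k$ be the simple summand of $B_k$ of highest weight $k\epsilon_1$. It contains $\xi^k$. Facts 2) and 3) give
$$B=\bigoplus_{m\in\Pi}B_m,\qquad B_m=W_{m_1-m_2}L^{m_2},\qquad\Pi=\{(m_1,m_2)\in{\bf Z}^2:m_1\ge m_2\ge0\}.$$
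Here $B_m$ has degree $m_1+m_2$, and summands of equal degree are not isomorphic.

Each $B_m$ is a $K$-subcomodule. This is classical for $r=1$. Otherwise consider the full twist $(\Rh_1\cdots\Rh_{n-1})^n$ on $V^{\otimes n}$. It is $K$-colinear and commutes with every $\Rh_i$, so it descends to $B_n$. On a summand of highest weight $k\epsilon_1$ it acts by $r^{k(k+N-2)-n(N-1)}$ \cite{LR}, and these numbers are distinct.

By (\ref{PQ}), up to powers of $r$ the operators $P^a{}_b$ and $Q^a{}_b$ act through the elements $L^{\pm a}{}_b$ of $U_r(so(N))$. They therefore preserve each $B_m$.

Let $e_1=(1,0)$, $e_2=(0,1)$, and
\eq
t_1(m)=r^{2m_1},\qquad t_2(m)=r^{2m_2+2-N}.
\en
Terms whose index is not in $\Pi$ are always omitted.
\sk
\noi{\bf Lemma 5.1:} (a) $VB_m=B_{m+e_1}\oplus B_{m+e_2}$.

(b) $\partial_b$ maps $B_m$ into $(B_{m-e_1}\oplus B_{m-e_2})\otimes\O$. Its component from $B_{m+e_i}$ to $B_m\otimes\O$ is $w-t_i(m)$ times a linear map $B_{m+e_i}\to B_m$. As $b$ varies, the images of these maps span $B_m$.
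\sk
\noi{\sl Proof:} By (\ref{comm}), on $B$ we can write $\partial_b=w\bar D_b-D_b$, where $D_b(x^a)=\bar D_b(x^a)=\delta^a_b$ and
\eq
D_b(fg)=fD_b(g)+D_c(f)P^c{}_b(g),\qquad\bar D_b(fg)=f\bar D_b(g)+\bar D_c(f)Q^c{}_b(g). \label{leib}
\en
These are right-acting versions of the two familiar sets of derivatives on the quantum plane \cite{CSW,OZ}. On words, the maps $f\mapsto D_b(f)\otimes x^b$ and $f\mapsto\bar D_b(f)\otimes x^b$ are sums of products of the $\Rh_i^{\pm1}$. Hence they are $K$-colinear.

Put $x_b=C_{eb}x^e$ and $\gamma=1+r^{2-N}\ne0$. By (\ref{CR}) and the invariance of $L$,
\eq
D_bL=\gamma x_b,\quad\bar D_bL=r^{N-2}\gamma x_b,\quad P^a{}_bL=r^2\delta^a_bL,\quad Q^a{}_bL=r^{-2}\delta^a_bL . \label{onL}
\en
If $k'-k$ is odd, then $W_{k'}$ occurs in $W_k\otimes V$ only for $k'=k\pm1$, and then once. Let $f\in W_k$. By Schur's lemma, $D_bf$ and $\bar D_bf$ lie in $W_{k-1}$ and are proportional. For $k\ge1$, (\ref{power}) shows that the $D_bf$ span $W_{k-1}$ and that
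$$\bar D_bf=r^{2-2k}D_bf .$$
The map $f\mapsto fx_b\otimes x^b$ is also colinear. So there is a constant $c_k$ with
\eq
\gamma fx_b=g_b+c_kD_b(f)L,\qquad g_b\in W_{k+1}.
\en
The $g_b$ span $W_{k+1}$, as one sees by taking $f=\xi^k$ and $b=1$. Now (\ref{leib}) and (\ref{onL}) give
\eq
\partial_b(fL^j)=\alpha_{kj}(w)\,D_b(f)L^j+(j)\,(r^{N-2j}w-1)\,g_bL^{j-1}, \label{master}
\en
where
$$\alpha_{kj}(w)=\Big(r^{2-2k-2j}+c_kr^{N-2j}(j)\Big)w-\Big(r^{2j}+c_k(j)\Big).$$
Since $fL^j\in B_{(k+j,j)}$, the second term of (\ref{master}) proves (b) for $i=2$.

If $r=1$, then (a) is classical and $c_k=2/(N+2k-2)$. So $\alpha_{kj}=(1+jc_k)(w-1)$, and the proof is complete. From now on $r$ is not a root of unity.

We prove (a). The tensor product rule gives $VW_k\subset W_{k+1}\oplus W_{k-1}L$, and $\xi^{k+1}\in VW_k$. It remains to see that the second summand occurs when $k\ge1$. Applying $D_b$ and $\bar D_b$ to $Lf=fL$, we find
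\begin{eqnarray*}
\gamma x_cP^c{}_bf&=&g_b+(c_k+r^2-1)D_b(f)L,\\
r^{N-2}\gamma x_cQ^c{}_bf&=&r^{N-2}g_b+\Big(r^{N-2}c_k+(1-r^2)r^{-2k}\Big)D_b(f)L .
\end{eqnarray*}
Both left sides lie in $VW_k$. If both coefficients of $D_b(f)L$ vanished, we would have $r^{N+2k-2}=-1$, which is impossible. This proves (a), since $L$ is central.

It remains to show that $\alpha_{kj}$, for $k\ge1$, is a nonzero multiple of $w-r^{2p}$, where $p=k+j-1$. It is not identically zero, for this would imply $r^{N+2k+2j-2}=1$.

In $Y(r^{2p})$ all the $\partial_b$ annihilate $W_{p+1}$, because $\alpha_{p+1,0}=r^{-2p}w-1$. By (\ref{comm}) they then preserve $BW_{p+1}$. By (a), this space is $\bigoplus_{m_1>p}B_m$. It contains $W_kL^j$ and does not contain $W_{k-1}L^j$. Hence $\alpha_{kj}(r^{2p})=0$. Q.E.D.
\sk
\noi{\bf Lemma 5.2:} A subspace $J\subset Y$ that is stable under $\delta_\H$ and under all the $\partial_b$ is stable under $\delta$.
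\sk
\noi{\sl Proof:} Write $\chi*a=(id\otimes\chi)\Delta a$. We first show that $a\mapsto(\phi_b*a)_b$ is injective on $\A_n$ for $n\ge1$.

For $g\in B_{n-1}$, (\ref{phi}) gives $\phi_b*(x^ag)=T^a{}_bg+r^{-1}x^a(\phi_b*g)$, and in $\A$ one has $T^a{}_bg=r^{1-n}P^a{}_e(g)T^e{}_b$. By induction on $n$ and another use of (\ref{phi}),
$$\phi_b*(hf)=r^{1-n}(\psi*h)\,D_e(f)\,T^e{}_b\qquad(h\in\H,\ f\in B_n).$$
The matrix $T$ is invertible, and $\psi*$ is bijective on $\H$. By Lemma 5.1 at $w=0$, the colinear map $f\mapsto D_e(f)\otimes x^e$ is nonzero on each summand of $B_n$. These summands are simple and pairwise non-isomorphic, so the map is injective. Fact 1) now gives the claim.

Let $\delta_n$ be the component of $\delta$ in $\A_n\otimes Y$, so that $\delta_0=\delta_\H$. Coassociativity gives
$$(\phi_b*\,\otimes\,id)\,\delta_n=(id\otimes\partial_b)\,\delta_{n-1}.$$
If $\delta_{n-1}(J)\subset\A\otimes J$, the right side maps $J$ into $\A\otimes J$. By the injectivity just proved, $\delta_n(J)$ has zero image in $\A_n\otimes(Y/J)$. Induction on $n$ concludes the proof. Q.E.D.

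\subsection{The classification}

\noi{\bf Theorem 5.3:} Let $r$ be equal to 1 or not a root of unity. The formula $J=\bigoplus_mB_m\otimes I_m$ gives a bijection between the $SO$-bicovariant calculi on the plane and the families $(I_m)_{m\in\Pi}$ of ideals of $\O$ such that
\eq
I_{(0,0)}\subset(w-1)\O,\qquad I_m\subset I_{m+e_i}. \label{SO}
\en
The dimension of the calculus is $\sum_m\dim B_m\cdot\dim(\O/I_m)-1$. The calculus is $ISO$-bicovariant if and only if moreover
\eq
(w-t_i(m))\,I_{m+e_i}\subset I_m \label{ISO}
\en
whenever $m$ and $m+e_i$ lie in $\Pi$.
\sk
\noi{\sl Proof:} By Proposition 2.1, $J$ is a graded $\O$-submodule of $B\otimes\O$, stable under $U_r(so(N))$. In each degree the $B_m$ are simple and pairwise non-isomorphic. So $J$ has the stated form.

Conversely, every subspace of this form is stable under $\delta_\H$ and under the action of $\H$. By Lemma 5.1(a) it is stable under the $x^a$ exactly when $I_m\subset I_{m+e_i}$. The first condition in (\ref{SO}) says that $J\subset Y^+$. By Lemma 5.1(b), condition (\ref{ISO}) is equivalent to stability under the $\partial_b$. By Lemma 5.2 this is equivalent to stability under $\delta$. Q.E.D.
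\sk
We denote the generator of $I_m$ by $p_m$, so that $p_{(0,0)}=p_0$. For $r\ne1$ the conditions can be solved in closed form.
\sk
\noi{\bf Theorem 5.4:} Let $r$ not be a root of unity. Apart from the universal calculus $J=0$, the $ISO$-bicovariant calculi on the plane correspond bijectively to the triples $(p,S_1,S_2)$, through
\eq
p_m=p(w)\prod_{a\in S_1,\ a\ge m_1}(w-r^{2a})\prod_{b\in S_2,\ b\ge m_2}(w-r^{2b+2-N}). \label{triple}
\en
Here $p$ is a monic polynomial with $p(0)\ne0$, the $S_i$ are finite sets of nonnegative integers, and the only constraint is $p_0(1)=0$.

The calculus is finite dimensional exactly when $p=1$ and $S_2=\emptyset$. It is then the direct sum of the $\Gamma(r^{2k})$ with $k\in S_1\setminus\{0\}$, and
\eq
\dim\Gamma(r^{2k})={N+k+1\choose k}-{N+k-1\choose k-2}. \label{dim}
\en
\noi{\sl Proof:} By (\ref{SO}) and (\ref{ISO}), if one $I_m$ is zero then all are. Otherwise these conditions say that $p_0(1)=0$ and that each ratio $p_m/p_{m+e_i}$ equals $1$ or $w-t_i(m)$.

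Let $m_1>m_2$, and compute $p_m/p_{m+e_1+e_2}$ along the two paths around the square with corner $m$. We have $t_1(m+e_2)=t_1(m)$ and $t_2(m+e_1)=t_2(m)$. Also $t_1(m)\ne t_2(m)$, since $2(m_1-m_2)+N-2>0$. So opposite sides of the square carry the same ratio.

It follows that $p_m/p_{m+e_i}$ depends only on $m_i$. Let $S_i$ be the set of values of $m_i$ for which this ratio is not 1. The sets $S_i$ are finite because $p_0\ne0$. Let $p$ be the common value of $p_m$ for large $m_2$. This yields (\ref{triple}). Conversely, every family (\ref{triple}) with $p_0(1)=0$ satisfies the conditions.

The dimension is finite when $p_m=1$ for almost all $m$, that is, when $p=1$ and $S_2=\emptyset$. Then $0\in S_1$. The module $Y/J$ splits into the eigenspaces of $w$. The eigenspace for $r^{2k}$ is $\bigoplus_{m_1\le k}B_m$, and it is simple by Lemma 5.1. For $k=0$ it is $Y/Y^+$, and for $k\ge1$ it is $E(r^{2k})$.

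Applying twice the branching rule for spherical harmonics, $\sum_{m_1\le k}\dim B_m$ is the dimension of the space of harmonics of degree $k$ in $N+2$ variables. This is (\ref{dim}). Q.E.D.
\sk
\noi{\bf Note 5.1:} Let $r$ not be a root of unity. The nonzero $ISO$-bicovariant calculi with $dv=0$ are found by solving $p_0=w-1$. One solution is $(w-1,\emptyset,\emptyset)$. For even $N$ there is exactly one more, namely $(1,\emptyset,\{N/2-1\})$. All of them are infinite dimensional.
\sk
\noi{\bf Note 5.2:} An $SO$-bicovariant calculus with $dx^a\ne0$ has $p_{(1,0)}\ne1$, so its dimension is at least $N$. Equality forces $p_0=p_{(1,0)}=w-1$ and $p_m=1$ otherwise. Then (\ref{wor}) and (\ref{rel}) give $x\otimes dx=r\Rh(dx\otimes x)$, the relation in Table 3 of \cite{ACS}. That calculus is therefore unique, without any ansatz for its relations.

In dimension $N+1$, with $dx^a$ and $dv$ nonzero, there are exactly two families: $p_0=(w-1)(w-t)$, with $p_{(1,0)}=w-t$ or $p_{(1,0)}=w-1$. Table 2 of \cite{ACS} is the member $t=r^2$ of the first. These identifications are collected in Table 1 below.

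\sect{Cohomology and real forms}

{\bf The Poincar\'e lemma}
\sk
Let $\Gamma$ be $ISO$-bicovariant, and let $\Omega$ be its Woronowicz exterior algebra \cite{Wor}. Let $\Omega_M\subset\Omega$ be the differential subalgebra generated by $M$. We use the fact that $\Delta$ extends to a morphism of differential graded algebras $\Omega\to\Omega\otimes\Omega$, equal to $\Delta_L+\Delta_R$ on one-forms \cite{Brz,KS}. The homotopies below are instances of the quantum Cartan formula. For the cohomology of simple quantum groups see \cite{HSch}.
\sk
\noi{\bf Theorem 6.1:} Suppose that $p_0\ne0$ has a zero $t$ which is not a root of unity. Then the cohomology of $\Omega_M$ is the ordinary exterior algebra on the degree 0 part $E_0$ of $E$, so that
$$\dim H^j(\Omega_M)={\deg p_0-1\choose j}.$$
If $r$ is not a root of unity, this applies to every nonzero finite dimensional $ISO$-bicovariant calculus on the plane, with $\deg p_0=|S_1|$. For the calculus of \cite{ACS} the cohomology is spanned by $1$ and $dv\,u$.
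\sk
\noi{\sl Proof:} Extend $\psi_s$ and $\eps$ by zero to forms of positive degree. Say that a form has weights $(i,j)$ if, for all $s$, it is multiplied by $s^i$ under $(\psi_s\otimes id)\Delta$ and by $s^j$ under $(id\otimes\psi_s)\Delta$. The differential preserves the weights.

Since $p_0(t)=0$, the character $\psi_t$ vanishes on $J$. So we can define a functional $f$ on $\Gamma$ by
$$f(\eta(a)b)=\psi_t(a)\eps(b),\qquad a\in\ker\eps,$$
and extend it by zero to the other degrees. By (\ref{wor}),
$$f\circ d=\psi_t-\eps,\qquad f(a\rho b)=\psi_t(a)f(\rho)\eps(b).$$
Let $\sigma$ be the parity operator on $\Omega$. Put $h_L=(f\otimes id)\Delta$ and $h_R=(\sigma\otimes f)\Delta$. From $\Delta d=(d\otimes id+\sigma\otimes d)\Delta$ we obtain, on forms of weights $(i,j)$,
$$dh_L+h_Ld=t^i-1,\qquad dh_R+h_Rd=t^j-1 .$$

The map $h_L$ preserves $\Omega_M$ because $\Delta\Omega_M\subset\Omega\otimes\Omega_M$. The map $h_R$ is a graded derivation twisted by $(id\otimes\psi_t)\Delta$. It vanishes on $M$, and it sends $dx^a$ to $(t-1)x^a$ and $dv$ to $(t-1)v$. So it also preserves $\Omega_M$. Since $t$ is not a root of unity, only the forms of weights $(0,0)$ contribute to the cohomology.

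By Proposition 2.2, $\Omega_M$ is spanned by products $e_1\wedge\dots\wedge e_k\,gv^p$, with $g\in B_n$ and homogeneous $e_i\in E$ of total degree $l\ge0$. Such a product has weights $(p-l,n+p)$. These vanish only if $p=l=n=0$. So the part of weights $(0,0)$ is the algebra generated by $E_0$.

The elements of $E_0$ are bi-invariant, so Woronowicz's braiding is the flip on them. They therefore generate an ordinary exterior algebra. On it $d=0$, because $d\eta(v^p)=\eta(v^p)\wedge\eta(v^p)=0$. Finally $\dim E_0=\deg p_0-1$. Q.E.D.
\sk
{\bf Conjugation}
\sk
Consider either of the conjugations of \cite[Note 2.4]{ACS}, for any admissible $q$. They require $|r|=1$, and they satisfy $v^*=v$ and $K^*=K$.
\sk
\noi{\bf Proposition 6.2:} $\Gamma(t)$ is a $*$-calculus if and only if $|t|=1$. In particular every finite dimensional $\Gamma(t)$ is a $*$-calculus. If $r$ is not a root of unity, so is every finite dimensional $ISO$-bicovariant calculus on the plane.
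\sk
\noi{\sl Proof:} The conjugate of a calculus is the conjugate bimodule with differential $a\mapsto\overline{d(a^*)}$. A calculus is a $*$-calculus when it coincides with its conjugate. Conjugation preserves $ISO$-bicovariance, the condition $dT^a{}_b=0$, the dimension and coirreducibility.

It replaces the left ideal of the calculus by its image under $a\mapsto\kappa(a)^*$, cf. \cite{Wor}. Hence it replaces each zero $t$ of $p_0$ by $1/\bar t$. So the conjugate of $\Gamma(t)$ is $\Gamma(1/\bar t)$. The calculi in the last assertion are determined by $p_0$, by Theorem 5.4, and the zeros of $p_0$ lie on the unit circle. Q.E.D.
\sk
\noi{\large\bf Table 1: the three calculi of \cite{ACS} in the classification}
\sk
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
in \cite{ACS}&covariance&$p_0$&$p_{(1,0)}$&$p_{(1,1)}$&dimension\\ \hline
Table 1&$ISO$&$(w-1)(w-r^2)$&$w-r^2$&$w-r^2$&$N+2$\\
Table 2&$SO$&$(w-1)(w-r^2)$&$w-r^2$&$1$&$N+1$\\
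Table 3&$SO$&$w-1$&$w-1$&$1$&$N$
\end{tabular}
\end{center}
Here $r$ is not a root of unity, and all other $p_m$ equal 1.

\appendix
\sect{The $D=4$ quantum Minkowski space}

For $N=4$ one has
$$\dim B_m=(m_1-m_2+1)^2,\qquad t_1(m)=r^{2m_1},\qquad t_2(m)=r^{2m_2-2}.$$
Take the real form $ISO_{q,r}(3,1)$, so that $|r|=1$.

If $r$ is not a root of unity, the finite dimensional coirreducible calculi have dimensions
$${1\over12}(k+1)(k+2)^2(k+3)=6,\ 20,\ 50,\ 105,\dots$$
Each is a $*$-calculus with the de Rham cohomology of $\C^4\times\C^*$. There are exactly two nonzero $ISO$-bicovariant calculi with $dv=0$, both infinite dimensional. In the smaller one $E=\bigoplus B_m$, summed over $m\ne0$ with $m_2\le1$.

If $r^2$ has finite order $l\ge2$, the smallest $ISO$-bicovariant calculus is still the six dimensional one of \cite{ACS}. There is now also a bicovariant $*$-calculus with $dv=0$, of dimension at most $6^l$.

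\sect{$R$ matrix of orthogonal $q$-groups: entries and identities}

Let $A'$ be the index opposite to $A$, with $\circ'=\bullet$. The nonzero entries of the uniparametric $R$ matrix are \cite{AC}
\eq
\begin{array}{ll}
R^{AA}{}_{AA}=r,\quad R^{AA'}{}_{AA'}=r^{-1}&(A\ne A'),\\
R^{AA}{}_{AA}=1&(A=A'),\\
R^{AB}{}_{AB}=1&(B\ne A,A'),\\
R^{AB}{}_{BA}=\lambda&(A>B,\ B\ne A'),\\
R^{AA'}{}_{BB'}=\lambda(\delta_{BA'}-r^{\rho_A-\rho_B})&(A>B).
\end{array}
\en
There is no sum here, and the $\rho_A$ are integers or half-integers. The inverse $R^{-1}$ is obtained by $r\to r^{-1}$. The entries with indices in $1,\dots,N$ form the $R$ matrix of $SO_r(N)$. With the metric $C_{ab}=C^{ab}=r^{-\rho_a}\delta_{ab'}$ it satisfies
\begin{eqnarray}
&&(\Rh-\Rh^{-1})^{ab}{}_{cd}=\lambda(\delta^a_c\delta^b_d-C^{ab}C_{cd}), \label{skein}\\
&&C_{ab}\Rh^{ab}{}_{cd}=r^{1-N}C_{cd},\qquad\Rh^{ab}{}_{cd}C^{cd}=r^{1-N}C^{ab}. \label{CR}
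\end{eqnarray}

\end{document}
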